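\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\title{\bf\boldmath Hypergeometric $\tau$-functions of type $E_8$\\ from a single Toda equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\ipr}[2]{(#1|#2)}
\newcommand{\hf}{\tfrac{1}{2}}
\newcommand{\I}{{\rm I}}
\newcommand{\II}{{\rm II}}
\newcommand{\pf}{{\rm pf}}
\newcommand{\wu}{\widetilde{u}}
\newenvironment{proof}[1]{\par\smallskip\noindent{{\sl #1}\,:}}{\hfill $\square$\par\smallskip}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Noumi's theorem that multiple elliptic hypergeometric integrals form a $W(E_7)$-invariant $\tau$-function for the elliptic difference Painlev\'e equation of type $E_8$. Only one of the 7560 Hirota equations is verified on the integrals. That equation forces the $W(E_7)$-invariance, and the other equations then follow from an identity for antisymmetric $5\times5$ matrices. The same identity yields the recursion theorem of Masuda and Noumi, with one hypothesis removed.
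\end{abstract}

\section*{Introduction}

The elliptic difference Painlev\'e equation stands at the top of Sakai's classification \cite{Sakai}. Ohta, Ramani and Grammaticos \cite{ORG} described it by bilinear equations on the $E_8$ lattice, and Kajiwara et al.\ \cite{KMNOY} connected the two descriptions. Noumi \cite{Noumi} calls the solutions of these bilinear equations {\em ORG $\tau$-functions}. His main result \cite[Theorems 6.1--6.3]{Noumi} is that two explicit initial functions extend uniquely to a $W(E_7)$-invariant ORG $\tau$-function on a chain of parallel hyperplanes, and that the $n$th member of the chain is both an $n\times n$ determinant and an $n$-fold elliptic hypergeometric integral. The construction was later extended to lens sum/integrals by Kels and Yamazaki \cite{KY}.

There are two earlier proofs that the integrals solve the equations. Noumi first constructs the solution abstractly, by a recursion theorem which follows Masuda \cite{Masuda} and is proved by expanding cubic and quartic expressions in $\tau$. He checks its initial conditions by contiguity relations, and identifies the result with the integrals by solving recurrences for gauge factors. Rains \cite{Rains2005} starts from the integrals. He matches three Pl\"ucker relations with three of the four $W(E_7)$-orbits of equations, obtains the fourth by elimination, and quotes the $W(E_7)$-invariance from his transformation theorem \cite{Rains2010}. The case of that theorem which is needed also has a determinantal proof; see \cite{Noumi} and Rosengren's account \cite{Rosengren}.

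\medskip
In this paper we prove Noumi's result in full (Theorem \ref{thm:main}) from a single equation of Toda type. The argument rests on two observations.
\begin{itemize}
\item[(a)] The integrals are visibly symmetric under $\fS_8$. The Toda equation is visibly symmetric under a reflection outside $\fS_8$, and it determines each member of the chain from the preceding two. These symmetries generate $W(E_7)$, so the invariance spreads along the chain without any computation.
\item[(b)] The Hirota equations are $4\times4$ Pfaffians of antisymmetric $5\times5$ matrices, and three such Pfaffians control the other two. As a result, the orbit of the Toda equation implies the other three orbits.
\end{itemize}
After classifying the equations in Section \ref{sec:1}, we turn (a) and (b) into a criterion in Section \ref{sec:2}. Section \ref{sec:3} supplies one determinant formula and one bilinear identity for the integrals, and Section \ref{sec:4} checks the criterion. The proof uses no recursion theorem, no contiguity relation and no multivariate transformation formula. The only integral evaluation quoted is Spiridonov's one-variable elliptic beta integral. The recursion theorem \cite[Theorem 3.3]{Noumi} is of interest in itself, and Appendix \ref{sec:A} gives a short proof of it by the same two ideas.

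\medskip
Several ingredients are borrowed. The contents of Section \ref{sec:3} are known, and are proved here so that the whole argument can be seen. Lemma \ref{lem:Bailey} and its proof are due to Spiridonov \cite{Sp2003}. Lemma \ref{lem:det} combines Andr\'eief's identity with Warnaar's determinant \cite{Warnaar}, as in \cite{Noumi,Rosengren}. Lemma \ref{lem:Fay} is one of the Fay identities of \cite[Section 4]{Rains2005}. The Pfaffian identity is classical, and its use on five lattice directions is the four-dimensional consistency of the discrete KP equation, as in Adler--Bobenko--Suris \cite[Section 3]{ABS}. The eliminations in Proposition \ref{prop:Toda}\,(1) appear in other forms in \cite[Section 5]{Rains2005} and \cite[Appendix A]{Noumi}. What I have not found in earlier work is the reduction of the whole $E_8$ system, together with its symmetry, to one equation (Theorem \ref{thm:crit}), and the argument of Appendix \ref{sec:A}.

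\section{\boldmath $E_8$ lattice and $C_3$-frames}\label{sec:1}

Let $v_0,\ldots,v_7$ be an orthonormal basis of $V=\bC^8$ for a symmetric bilinear form $\ipr{\cdot}{\cdot}$, and put $\phi=\hf(v_0+\cdots+v_7)$. The $E_8$ lattice $P$ is spanned by its roots
\begin{equation}\label{eq:roots}
\pm v_i\pm v_j\quad(i<j),\qquad \hf(\pm v_0\pm\cdots\pm v_7)\quad(\mbox{an even number of minus signs}).
\end{equation}
We write $r_\alpha$ for the reflection in a root $\alpha$. The Weyl group $W(E_8)$ contains the group $\fS_8$ of permutations of the $v_i$, and all even changes of sign. We use two textbook facts: $W(E_8)$ is transitive on the vectors of square norm 4 in $P$ \cite[Chapter 4]{CS}, and the stabilizer $W(E_7)$ of $\phi$ is generated by the reflections in the roots orthogonal to $\phi$ \cite[Section 1.12]{Hum}. These roots are the $v_i-v_j$ and the $\fS_8$-orbit of
\[
\rho=\hf(v_0-v_1-v_2+v_3+v_4-v_5-v_6+v_7).
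\]
Consequently
\begin{equation}\label{eq:gen}
W(E_7)=\langle\,\fS_8,\ r_\rho\,\rangle .
\end{equation}

\begin{dfn}\rm
A {\em $C_3$-frame}, or simply a {\em frame}, is a set $\{\pm a,\pm b,\pm c\}$ with $a,b,c$ orthonormal and with $a\pm b$, $a\pm c$, $b\pm c$ in $P$.
\end{dfn}

\begin{lem}\label{lem:frames}
For every frame there is a $w\in W(E_8)$ such that, with $w_i=wv_i$, the frame is $\{\pm w_0,\pm w_1,\pm w_2\}$ and $\phi$ is one of
\[
(\I)\ \ \hf(w_0+\cdots+w_7),\qquad(\II_0)\ \ w_3+w_4,\qquad(\II_1)\ \ w_0+w_3,\qquad(\II_2)\ \ w_0+w_1 .
\]
The frames of each of these four types form one $W(E_7)$-orbit.
\end{lem}
\begin{proof}{Proof}
Since $2a\in P$ has square norm 4, we can choose $w$ with $w_0=a$. In the basis $(w_i)$ the roots again have the form \eqref{eq:roots}. The root $a+b$ has $w_0$-coordinate 1, so $b=\pm w_j$ for some $j$, and similarly for $c$. After a permutation the frame is $\{\pm w_0,\pm w_1,\pm w_2\}$. Even sign changes and permutations preserving $\{0,1,2\}$ then bring the root $\phi$ to one of the listed forms. If two frames of the same type are given by $w$ and $w'$, then $w'w^{-1}$ fixes $\phi$ and maps the first to the second.
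\end{proof}

The type can be read from the absolute values of $\ipr{\phi}{a},\ipr{\phi}{b},\ipr{\phi}{c}$. Up to order they are $(\hf,\hf,\hf)$, $(0,0,0)$, $(1,0,0)$ and $(1,1,0)$, respectively. We single out the frame $F_*=\{\pm a_0,\pm a_1,\pm a_2\}$ of type $\II_1$, where
\[
a_0=\hf(v_4+v_5+v_6+v_7),\quad a_1=\hf(v_0+v_1-v_2-v_3),\quad a_2=\hf(v_0-v_1+v_2-v_3).
\]
Note that $r_\rho$ fixes $a_0$, $a_1$ and $a_2$.

\section{\boldmath ORG $\tau$-functions and Pfaffians}\label{sec:2}

A double sign in the argument of a function denotes a product, so that $f(x\pm y)=f(x+y)f(x-y)$. Let $[z]$ be an odd entire function, not identically zero, with
\begin{equation}\label{eq:three}
[\beta\pm\gamma][z\pm\alpha]+[\gamma\pm\alpha][z\pm\beta]+[\alpha\pm\beta][z\pm\gamma]=0 .
\end{equation}
Fix $\delta\in\bC^*$ and $\kappa\in\bC$. Let $H_\lambda$ be the hyperplane $\ipr{\phi}{x}=\lambda$, and let $D_\kappa=\bigsqcup_{n\in\bZ}H_{\kappa+n\delta}$. The restriction of a function $\tau$ on $D_\kappa$ to $H_{\kappa+n\delta}$ is written $\tau^{(n)}$. All functions are meromorphic, and $f\neq0$ means that $f$ does not vanish identically. The meromorphic functions on a hyperplane form a field, in which $[\ipr{\alpha}{x}]\neq0$ for each root $\alpha\ne\pm\phi$.

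\begin{dfn}\rm
A function $\tau$ on $D_\kappa$ is an {\em ORG $\tau$-function} if
\[
{\rm H}(a,b,c;x):=[\ipr{b\pm c}{x}]\tau(x\pm a\delta)+[\ipr{c\pm a}{x}]\tau(x\pm b\delta)+[\ipr{a\pm b}{x}]\tau(x\pm c\delta)
\]
vanishes for every frame $\{\pm a,\pm b,\pm c\}$ and all $x\in D_\kappa-a\delta$.
\end{dfn}

Up to sign, ${\rm H}$ depends only on the frame and on $x$. We write $(X)_m$ for the set of all equations ${\rm H}=0$ with frame of type $X$ and $x\in H_{\kappa+m\delta}$. Here $m\in\hf+\bZ$ for type $\I$, and $m\in\bZ$ for the other types. Each term of an equation in $(\I)_{n-1/2}$ is a product of a $\tau^{(n-1)}$ and a $\tau^{(n)}$. An equation in $(\II_1)_n$, with $\ipr{\phi}{a}=1$, is a {\em Toda equation}
\begin{equation}\label{eq:Toda}
\begin{split}
&[\ipr{b\pm c}{x}]\,\tau^{(n-1)}(x-a\delta)\,\tau^{(n+1)}(x+a\delta)\\
&\qquad=[\ipr{a\pm c}{x}]\,\tau^{(n)}(x\pm b\delta)-[\ipr{a\pm b}{x}]\,\tau^{(n)}(x\pm c\delta).
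\end{split}
\end{equation}
When $\tau^{(n-1)}\ne0$, it determines $\tau^{(n+1)}$ from $\tau^{(n-1)}$ and $\tau^{(n)}$.

\medskip
For an antisymmetric matrix $M$, put $\pf_{ijkl}=M_{ij}M_{kl}-M_{ik}M_{jl}+M_{il}M_{jk}$.

\begin{lem}\label{lem:pf}
Let $M$ be an antisymmetric $5\times5$ matrix over a field, with an entry $M_{ij}\neq0$ $($the {\em pivot}$)$. If the three Pfaffians whose indices include both $i$ and $j$ vanish, then all five vanish.
\end{lem}
\begin{proof}{Proof}
Let $k,l,m$ be the other indices. In
\[
M_{ij}\pf_{iklm}-M_{ik}\pf_{ijlm}+M_{il}\pf_{ijkm}-M_{im}\pf_{ijkl}
\]
the twelve monomials cancel in pairs. Hence $\pf_{iklm}=0$, and $\pf_{jklm}=0$ by symmetry.
\end{proof}

We apply the lemma to two matrices of functions of $x\in H_{\kappa+n\delta}$.

\smallskip\noindent
{\bf Matrix A.} Let $w_i=wv_i$ with $w\in W(E_8)$. On the index set $\{*,0,1,2,3\}$ put
\[
M_{*i}=-M_{i*}=\tau(x\pm w_i\delta),\qquad M_{ij}=[\ipr{w_i\pm w_j}{x}].
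\]
Then $\pf_{*ijk}={\rm H}(w_i,w_j,w_k;x)$, and $\pf_{0123}=0$ by \eqref{eq:three}.

\smallskip\noindent
{\bf Matrix B.} Let $w\in W(E_7)$, choose signs $\epsilon_0,\ldots,\epsilon_4$, and let $e_i=\epsilon_iwv_i$, so that $\ipr{\phi}{e_i}=\epsilon_i/2$. Put
\[
M_{ij}=[\ipr{e_i-e_j}{x}]\,\tau(x+(e_i+e_j)\delta)\qquad(0\le i,j\le4).
\]
For $i\ne j$, this entry is nonzero exactly when $\tau^{(n+(\epsilon_i+\epsilon_j)/2)}\neq0$. For distinct $i,j,k,l$ set
\[
a=\hf(e_i+e_j-e_k-e_l),\quad b=\hf(e_i-e_j+e_k-e_l),\quad c=\hf(e_i-e_j-e_k+e_l),
\]
and $y=x+\hf(e_i+e_j+e_k+e_l)\delta$. Then $y+a\delta=x+(e_i+e_j)\delta$ and $y-a\delta=x+(e_k+e_l)\delta$, while $b+c=e_i-e_j$ and $b-c=e_k-e_l$. Treating the other two terms in the same way, we see that $a,b,c$ form a frame and
\[
\pf_{ijkl}={\rm H}(a,b,c;y).
\]
The values of $\ipr{\phi}{\cdot}$ on $a,b,c,y$ show where the equation $\pf_{ijkl}=0$ belongs:
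\begin{equation}\label{eq:table}
\begin{array}{c|ccc}
\epsilon_i+\epsilon_j+\epsilon_k+\epsilon_l&0&\pm2&\pm4\\ \hline
\mbox{equation}&(\II_1)_n&(\I)_{n\pm1/2}&(\II_0)_{n\pm1}
\end{array}
\end{equation}
As $w$ runs through $W(E_7)$, it runs through all equations of that set, by Lemma \ref{lem:frames}.

\begin{prop}\label{prop:Toda}
Suppose that $\tau^{(n-1)},\tau^{(n)},\tau^{(n+1)}$ satisfy $(\II_1)_n$.
\par\smallskip\noindent
$(1)$ The equations $(\II_0)_n$ and $(\II_2)_n$ hold.
\par\noindent
$(2)$ If $\tau^{(n+1)}\ne0$, then $(\I)_{n-1/2}$ holds. If $\tau^{(n-1)}\ne0$, then $(\I)_{n+1/2}$ holds.
\end{prop}
\begin{proof}{Proof}
(1) Given a frame of type $\II_0$ or $\II_2$, take Matrix A with $w$ as in Lemma \ref{lem:frames}. Use the pivot $M_{03}$ if $\phi=w_3+w_4$, and the pivot $M_{23}$ if $\phi=w_0+w_1$. In both cases the three Pfaffians through the pivot are $\pf_{0123}$ and two expressions of type $\II_1$. Hence $\pf_{*012}=0$.

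(2) Take Matrix B with signs $(+,+,-,-,-)$ and pivot $M_{01}$. By \eqref{eq:table} the three Pfaffians through the pivot belong to $(\II_1)_n$. Hence $\pf_{0234}=0$ for all $w$, which is $(\I)_{n-1/2}$. The opposite signs give the second statement.
\end{proof}

\begin{thm}\label{thm:crit}
Assume that $[\kappa+n\delta]\ne0$ for $n\ge1$. Let $\tau$ be an $\fS_8$-invariant function on $D_\kappa$ with $\tau^{(n)}=0$ for $n<0$, such that
\par\smallskip\noindent
\quad{\rm (i)} $\tau^{(0)}$ and $\tau^{(1)}$ are nonzero and $W(E_7)$-invariant$;$
\par\noindent
\quad{\rm (ii)} ${\rm H}(a_0,a_1,a_2;x)=0$ on $D_\kappa$, for the one frame $F_*$.
\par\smallskip\noindent
Then $\tau$ is a $W(E_7)$-invariant ORG $\tau$-function, and $\tau^{(n)}\ne0$ for all $n\ge0$. No other ORG $\tau$-function on $D_\kappa$ has the same $\tau^{(0)}$ and $\tau^{(1)}$ and vanishes for $n<0$.
\end{thm}
\begin{proof}{Proof}
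Let $n\ge1$, and suppose that $\tau^{(n-1)}$ and $\tau^{(n)}$ are nonzero and $W(E_7)$-invariant. Solve the Toda equation \eqref{eq:Toda} of $F_*$ for $\tau^{(n+1)}$. Since $r_\rho$ fixes $a_0,a_1,a_2$, the solution is $r_\rho$-invariant. By \eqref{eq:gen}, $\tau^{(n+1)}$ is $W(E_7)$-invariant.

The equation for $F_*$ therefore implies all of $(\II_1)_n$, and so $(\II_2)_n$ holds. If $\tau^{(n+1)}$ were zero, an equation in $(\II_2)_n$ with $\phi=w_0+w_1$ would read
\begin{equation}\label{eq:nonzero}
[\kappa+n\delta]\,[\ipr{w_0-w_1}{x}]\,\tau^{(n)}(x\pm w_2\delta)=0,
\end{equation}
which is false. By induction, every $\tau^{(n)}$ with $n\ge0$ is nonzero and $W(E_7)$-invariant.

Thus $(\II_1)_n$ holds for all $n\in\bZ$. Proposition \ref{prop:Toda} gives $(\II_0)_n$ and $(\II_2)_n$ for all $n$, and $(\I)_{n-1/2}$ for $n\ge1$. For $n\le0$ the equations $(\I)_{n-1/2}$ are trivial. Uniqueness follows from \eqref{eq:Toda}.
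\end{proof}

\section{Elliptic hypergeometric integrals}\label{sec:3}

Write $e(\zeta)=e^{2\pi\sqrt{-1}\zeta}$. Let $p=e(\varpi)$ and $q=e(\delta)$, with $|p|,|q|<1$. As in \cite{Noumi}, we assume that $n\delta\notin\bZ+\bZ\varpi$ for $n\ne0$. Define
\begin{gather*}
\theta(z)=\prod_{i\ge0}(1-p^iz)(1-p^{i+1}/z),\qquad
\Gamma(z)=\prod_{i,j\ge0}\frac{1-p^{i+1}q^{j+1}/z}{1-p^iq^jz},\\
\gamma(z)=\prod_{i,j,k\ge0}(1-p^iq^{j+k}z)(1-p^{i+1}q^{j+k+2}/z).
\end{gather*}
These are $\theta(z;p)$, $\Gamma(z;p,q)$ and $\Gamma(z;p,q,q)$ in the notation of \cite{Noumi}. From the products,
\begin{equation}\label{eq:fe}
\begin{gathered}
\theta(p/z)=\theta(z),\qquad\Gamma(qz)=\theta(z)\Gamma(z),\qquad\Gamma(pq/z)=1/\Gamma(z),\\
\gamma(qz)=\Gamma(z)\gamma(z),\qquad\gamma(pq/z)=\gamma(qz).
\end{gathered}
\end{equation}
We put $\theta(z)_k=\theta(z)\theta(qz)\cdots\theta(q^{k-1}z)$, and an exponent $\pm1$ again denotes a product. From now on, except in the Appendix,
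\[
[\zeta]=e(-\zeta/2)\,\theta(e(\zeta)).
\]
This function is odd, has zero set $\bZ+\bZ\varpi$, and satisfies \eqref{eq:three}, which is Weierstrass's addition formula. For $a=e(\alpha)$ and $b=e(\beta)$ we have $[\alpha\pm\beta]=a^{-1}\theta(ab^{\pm1})$.

For $t=(t_0,\ldots,t_7)\in(\bC^*)^8$ put
\[
d\nu(z)=\frac{\prod_{i\ge1}(1-p^i)(1-q^i)}{4\pi\sqrt{-1}\ \Gamma(z^{\pm2})}\,\frac{dz}{z},\qquad
d\mu(z)=\prod_{k=0}^7\Gamma(t_kz^{\pm1})\,d\nu(z),
\]
and
\[
I_n(t)=\frac1{n!}\int_{C^n}\prod_{1\le i<j\le n}\theta(z_i^{\pm1}z_j^{\pm1})\,d\mu(z_1)\cdots d\mu(z_n).
\]
We set $I=I_1$, $I_0=1$ and $I_{-1}=0$. The cycle $C$ winds once around the origin and the points $p^iq^jt_k$ $(i,j\in\bN=\{0,1,\ldots\})$, and not around their reciprocals. If all $|t_k|<1$, it may be taken to be the unit circle. It is standard that $I(t)$ is meromorphic, with poles only where some $t_kt_l\in p^{-\bN}q^{-\bN}$ (see \cite{Rains2010}).

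We quote the elliptic beta integral of Spiridonov \cite{Sp2001}: if $|t_k|<1$ and $t_0\cdots t_5=pq$, then
\begin{equation}\label{eq:beta}
\int_{|z|=1}\prod_{k=0}^5\Gamma(t_kz^{\pm1})\,d\nu(z)=\prod_{0\le i<j\le5}\Gamma(t_it_j).
\end{equation}
Below, $\prod_{i\sim j}$ runs over the pairs $i<j$ that lie in the same block, $\{0,1,2,3\}$ or $\{4,5,6,7\}$.

\begin{lem}[Spiridonov]\label{lem:Bailey}
Let $u_0\cdots u_7=p^2q^2$ and $\eta^2=pq/u_0u_1u_2u_3$. Put $\wu_k=\eta u_k$ for $k\le3$ and $\wu_k=u_k/\eta$ for $k\ge4$. Then $I(u)=I(\wu)\prod_{i\sim j}\Gamma(u_iu_j)$.
\end{lem}
\begin{proof}{Proof}
By analytic continuation we may assume that $\eta$, $u_0,\ldots,u_3$ and $\wu_4,\ldots,\wu_7$ have modulus less than 1. Integrate
\[
\Gamma(\eta y^{\pm1}z^{\pm1})\prod_{k\le3}\Gamma(u_kz^{\pm1})\prod_{k\ge4}\Gamma(\wu_ky^{\pm1})\,d\nu(y)\,d\nu(z)
\]
over $|y|=|z|=1$, applying \eqref{eq:beta} first in $y$ or first in $z$. After cancelling $\Gamma(\eta^2)$ we get
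\[
I(u)\prod_{4\le i<j}\Gamma(\wu_i\wu_j)=I(\wu)\prod_{i<j\le3}\Gamma(u_iu_j).
\]
Finally, $\Gamma(\wu_i\wu_j)=\Gamma(pq/u_ku_l)=1/\Gamma(u_ku_l)$ when $\{i,j,k,l\}=\{4,5,6,7\}$.
\end{proof}

\begin{lem}\label{lem:det}
Put
\begin{gather*}
K_n(t)=\det\big(I(q^{n-i}t_0,q^{n-j}t_1,q^{j-1}t_2,q^{i-1}t_3,t_4,t_5,t_6,t_7)\big)_{i,j=1}^n,\\
c_n(a,b)=\prod_{\substack{k,l\ge0\\ k+l\le n-2}}q^lb\ \theta\big(q^ka\,(q^lb)^{\pm1}\big),\qquad d_n(t)=c_n(t_0,t_3)\,c_n(t_1,t_2).
\end{gather*}
Then $K_n(t)=d_n(t)I_n(t)$ for $n\ge0$.
\end{lem}
\begin{proof}{Proof}
The $(i,j)$ entry is $\int_Cf_ig_j\,d\mu$, where
\[
f_i(z)=\theta(t_0z^{\pm1})_{n-i}\,\theta(t_3z^{\pm1})_{i-1},\qquad g_j(z)=\theta(t_1z^{\pm1})_{n-j}\,\theta(t_2z^{\pm1})_{j-1}.
\]
Expanding the determinants gives Andr\'eief's identity
\[
K_n(t)=\frac1{n!}\int_{C^n}\det\big(f_i(z_j)\big)\det\big(g_i(z_j)\big)\,d\mu(z_1)\cdots d\mu(z_n).
\]
Write $z_j=e(\zeta_j)$ and $\Delta=\prod_{i<j}[\zeta_i\pm\zeta_j]$, so that $\Delta^2=\prod_{i<j}\theta(z_i^{\pm1}z_j^{\pm1})$. It suffices to show that $\det(f_i(z_j))=c_n(t_0,t_3)\Delta$, since the same formula applies to the $g_i$.

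By \eqref{eq:three}, $[\alpha\pm\beta]=X(\alpha)Y(\beta)-Y(\alpha)X(\beta)$, where $X(\zeta)=[\zeta\pm\xi]/[\xi\pm\xi']$ and $Y(\zeta)=[\zeta\pm\xi']$ for generic $\xi,\xi'$. Hence each $f_i$ is a form of degree $n-1$ in $X$ and $Y$. By Vandermonde's formula, $\det(f_i(z_j))$ is a constant multiple of $\Delta$. At $z_j=q^{j-1}t_3$ the matrix is triangular, with diagonal entries $\theta(t_0z_j^{\pm1})_{n-j}\prod_{i<j}z_i[\zeta_i\pm\zeta_j]$. The constant is therefore $\prod_jz_j^{n-j}\theta(t_0z_j^{\pm1})_{n-j}=c_n(t_0,t_3)$.
\end{proof}

In particular $I_n$ is meromorphic. Its poles lie on divisors where some $t_kt_l$, or some $t_k/t_l$ with $k\ne l$, is constant. It can therefore be restricted to any hypersurface $t_0\cdots t_7={\rm const}$.

For $A\subset\{0,1,2,3\}$, let $t^A$ be obtained from $t$ by multiplying $t_k$ by $q$ for each $k\in A$.

\begin{lem}\label{lem:Fay}
For $n\ge0$,
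\[
I_n(t^{01})I_n(t^{23})-I_n(t^{02})I_n(t^{13})=t_2t_3\,\theta(t_0t_3^{\pm1})\,\theta(t_1t_2^{\pm1})\,I_{n+1}(t)\,I_{n-1}(t^{0123}).
\]
\end{lem}
\begin{proof}{Proof}
Both sides vanish for $n=0$. For $n\ge1$, the Desnanot--Jacobi identity for the first and last rows and columns of $K_{n+1}(t)$ is
\[
K_n(t^{01})K_n(t^{23})-K_n(t^{02})K_n(t^{13})=K_{n+1}(t)K_{n-1}(t^{0123}).
\]
Substitute $K=dI$, and use
\[
c_{n+1}(a,b)\,c_{n-1}(qa,qb)=b\,\theta(ab^{\pm1})\,c_n(qa,b)\,c_n(a,qb).
\]
To check this, view all four $c$'s as products over subsets of the triangle $k+l\le n-1$. The subsets are the whole triangle, $\{k,l\ge1\}$, $\{k\ge1\}$ and $\{l\ge1\}$, in this order. Only the factor with $(k,l)=(0,0)$ is left over.
\end{proof}

\section{\boldmath $W(E_7)$-invariant hypergeometric $\tau$-function}\label{sec:4}

We take $\kappa=\varpi$. For $x=\sum x_kv_k\in H_{\varpi+n\delta}$, put $u_k=e(x_k)$ and
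\begin{gather*}
E(x)=p^{n(n-1)/2}\,e\big(-\tfrac{n}{2\delta}\ipr{x}{x}\big),\qquad t(x)=q^{(1-n)/2}u,\\
\wu_k=u_k\sqrt{pq/u_0u_1u_2u_3}\ \ (k\le3),\qquad\wu_k=u_k\sqrt{pq/u_4u_5u_6u_7}\ \ (k\ge4).
\end{gather*}
Square roots are taken in the additive variables. Finally, put $G(t)=\prod_{0\le i<j\le7}\gamma(t_it_j)$.

\begin{thm}[Noumi]\label{thm:main}
There is exactly one meromorphic ORG $\tau$-function on $D_\varpi$ with $\tau^{(n)}=0$ for $n<0$ and
\[
\tau^{(0)}(x)=\prod_{i<j}\gamma(qu_iu_j),\qquad
\tau^{(1)}(x)=e\big(-\tfrac1{2\delta}\ipr{x}{x}\big)\,I(u)\prod_{i<j}\gamma(u_iu_j).
\]
It is $W(E_7)$-invariant. For $n\ge0$, and for both choices $t=q^{(1-n)/2}u$ and $t=\wu$,
\begin{equation}\label{eq:main}
\tau^{(n)}(x)=E(x)\,G(t)\,I_n(t)=E(x)\,\frac{G(t)}{d_n(t)}\,K_n(t).
\end{equation}
\end{thm}

\begin{proof}{Proof}
Define $\tau^{(n)}(x)=E(x)G(t(x))I_n(t(x))$ for $n\ge0$, and $\tau^{(n)}=0$ for $n<0$. This function is meromorphic and $\fS_8$-invariant, and it has the stated initial values. We check the two conditions of Theorem \ref{thm:crit}.

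\smallskip\noindent
{\em Condition} (i). Let $r$ be the reflection in $\phi-v_0-v_1-v_2-v_3$. It is $\fS_8$-conjugate to $r_\rho$, so it generates $W(E_7)$ together with $\fS_8$. We have $E(rx)=E(x)$ and $t(rx)=\wu$. Moreover, $\wu_i\wu_j=pq/u_ku_l$ if $\{i,j,k,l\}$ is a block, and $\wu_i\wu_j=q^{1-n}u_iu_j$ if $i\le3<j$. By \eqref{eq:fe},
\begin{equation}\label{eq:Gu}
G(\wu)=\prod_{i\sim j}\gamma(qu_iu_j)\prod_{i\le3<j}\gamma(q^{1-n}u_iu_j).
\end{equation}
For $n=0$ this equals $G(t(x))$, so $\tau^{(0)}$ is invariant. For $n=1$ it equals $G(u)\prod_{i\sim j}\Gamma(u_iu_j)$, so $\tau^{(1)}$ is invariant by Lemma \ref{lem:Bailey}.

Clearly $\tau^{(0)}\ne0$. At the point $u_0=\cdots=u_5=(pq)^{1/6}$, $u_6=u_7=(pq)^{1/2}$ of $H_{\varpi+\delta}$, the factors of $d\mu$ containing $u_6$ and $u_7$ cancel. There \eqref{eq:beta} gives $I(u)=\Gamma((pq)^{1/3})^{15}\ne0$. Hence $\tau^{(1)}\ne0$.

\smallskip\noindent
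{\em Condition} (ii). The equation is trivial on $H_{\varpi+n\delta}$ for $n<0$, so let $n\ge0$. Put $s=t(x+a_0\delta)$. For $k\le3$ we have $s_k=e(\sigma_k)$ with $\sigma_k=x_k-n\delta/2$. Put
\[
S=e\big(\hf(\sigma_0+\sigma_1+\sigma_2+\sigma_3)\big),\qquad\theta_{ij}=\theta(s_is_j).
\]
For $a=a_0,a_1,a_2$ let $A=\emptyset,\{0,1\},\{0,2\}$ respectively, and let $A'=\{0,1,2,3\}\setminus A$. Then
\[
t(x+a\delta)=s^A,\qquad t(x-a\delta)=s^{A'}.
\]
Apart from the integrals, each term of ${\rm H}(a_0,a_1,a_2;x)$ has three factors.

First, the coefficients. We have
\[
\begin{array}{lll}
\ipr{a_1+a_2}{x}=\sigma_0-\sigma_3,&\ipr{a_0+a_1}{x}=\varpi-\sigma_2-\sigma_3,&\ipr{a_0+a_2}{x}=\varpi-\sigma_1-\sigma_3,\\[2pt]
\ipr{a_1-a_2}{x}=\sigma_1-\sigma_2,&\ipr{a_0-a_1}{x}=\varpi-\sigma_0-\sigma_1,&\ipr{a_0-a_2}{x}=\varpi-\sigma_0-\sigma_2,
\end{array}
\]
and $[\varpi-\zeta]=p^{-1/2}e(\zeta/2)\,\theta(e(\zeta))$.

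Second, the exponentials. With $k=\ipr{\phi}{a}$,
\[
E(x\pm a\delta)=q^{-n}E(x)^2\cdot p^{k^2}e\big(-2k\ipr{a}{x}\big),\qquad\mbox{and}\qquad e\big(-2\ipr{a_0}{x}\big)=p^{-2}S^2.
\]

Third, the product $G(s^A)G(s^{A'})$. A pair $i<j\le3$ separated by $A$ contributes $\gamma(qs_is_j)^2$. A pair $i<j\le3$ not separated by $A$ contributes $\gamma(s_is_j)\gamma(q^2s_is_j)=\theta_{ij}\,\gamma(qs_is_j)^2$. The contribution of a pair with $j\ge4$ does not depend on $A$.

Omitting the factors common to all three terms, we obtain the following table.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c}
a&\mbox{coefficient}&E(x\pm a\delta)&G(s^A)G(s^{A'})\\ \hline
a_0&S^{-1}s_2s_3\,\theta(s_0/s_3)\theta(s_1/s_2)&p^{-1}S^2&\theta_{01}\theta_{23}\,\theta_{02}\theta_{13}\,\theta_{03}\theta_{12}\\
a_1&-p^{-1}S\,\theta_{02}\theta_{13}&1&\theta_{01}\theta_{23}\\
a_2&p^{-1}S\,\theta_{01}\theta_{23}&1&\theta_{02}\theta_{13}
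\end{array}
\]
The product along each row contains $p^{-1}S\,\theta_{01}\theta_{23}\theta_{02}\theta_{13}$. Hence ${\rm H}(a_0,a_1,a_2;x)$ is a multiple of
\[
s_2s_3\,\theta(s_0s_3^{\pm1})\theta(s_1s_2^{\pm1})\,I_{n+1}(s)I_{n-1}(s^{0123})-I_n(s^{01})I_n(s^{23})+I_n(s^{02})I_n(s^{13}),
\]
which vanishes by Lemma \ref{lem:Fay}.

\smallskip
Theorem \ref{thm:crit} now gives existence, uniqueness and invariance. The case $t=\wu$ of the integral formula in \eqref{eq:main} is the identity $\tau(rx)=\tau(x)$. The determinant formulas follow from Lemma \ref{lem:det}.
\end{proof}

For comparison with \cite{Noumi}, we write out the denominators in \eqref{eq:main}. Substitution in the definition of $d_n$, with $\theta(p/z)=\theta(z)$ in the second case, gives
\begin{align*}
d_n(q^{(1-n)/2}u)&=q^{-\binom{n+1}3}(u_2u_3)^{\binom n2}\prod_{(i,j)}\prod_{k=1}^n\theta(q^{1-k}u_iu_j)_{k-1}\,\theta(q^{k-n}u_i/u_j)_{k-1},\\
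d_n(\wu)&=q^{2\binom n3}(pq/u_0u_1)^{\binom n2}\prod_{(i,j)}\prod_{k=1}^n\theta(q^{1-n}u_iu_j)_{k-1}\,\theta(q^{k-n}u_i/u_j)_{k-1},
\end{align*}
where $(i,j)$ runs over $(0,3)$ and $(1,2)$. Together with \eqref{eq:Gu}, this shows that Theorem \ref{thm:main} is exactly Theorems 6.1, 6.2 and 6.3 of \cite{Noumi}. (In the statement of Theorem 6.2 there, $q^{2\binom32}$ is a misprint for $q^{2\binom n3}$, and $q^{1-j}t_2,q^{1-i}t_3$ for $q^{j-1}t_2,q^{i-1}t_3$. The formulas derived in Section 7 of that paper have the corrected exponents.) As in \cite{Noumi}, the equality of the two integral representations recovers Rains's transformation formula for $I_n$.

\appendix
\section{The recursion theorem}\label{sec:A}

We return to the general function $[z]$ and the general level $\kappa$ of Section \ref{sec:2}. No invariance of the functions is assumed. The following is Theorem 3.3 of \cite{Noumi}, except that $(\II_0)_n$, a hypothesis there, is here a conclusion.

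\begin{thm}\label{thm:rec}
Let $\tau^{(n-1)}\ne0$ and $\tau^{(n)}$ satisfy $(\I)_{n-1/2}$. Then there is a unique meromorphic function $\tau^{(n+1)}$ on $H_{\kappa+(n+1)\delta}$ for which $(\II_1)_n$ holds. With this $\tau^{(n+1)}$, the equations $(\II_0)_n$, $(\II_2)_n$, $(\I)_{n+1/2}$ and $(\II_0)_{n+1}$ hold as well.
\end{thm}
\begin{proof}{Proof}
For each frame $F$ of type $\II_1$, let $T_F$ be the unique solution $\tau^{(n+1)}$ of its Toda equation \eqref{eq:Toda}. We must show that $T_F$ does not depend on $F$. Let $F_0=\{\pm(\phi-a_0),\pm a_1,\pm a_2\}$ and
\[
K=\{\,g\in W(E_7)\mid T_{wgF_0}=T_{wF_0}\ \mbox{for all}\ w\in W(E_7)\,\}.
\]
This is a subgroup containing the stabilizer of $F_0$. By Lemma \ref{lem:frames} it suffices to prove that $K=W(E_7)$.

Fix $w\in W(E_7)$ and set $\tau^{(n+1)}=T_{wF_0}$. Take Matrix B with signs $(+,-,-,+,-)$ and pivot $M_{12}$, which is nonzero because $\tau^{(n-1)}\ne0$. The Pfaffian $\pf_{0123}$ belongs to the frame $wF_0$, so it vanishes. The Pfaffians $\pf_{0124}$ and $\pf_{1234}$ vanish by $(\I)_{n-1/2}$. Hence $\pf_{0134}=0$. This is the Toda equation of the frame $w\,(24)F_0$, so the transposition $(24)$ lies in $K$.

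The stabilizer of $F_0$ contains $(12)$, $(45)$, $(56)$, $(67)$, $(01)(23)$ and $r_\rho$. Conjugating $(12)$ and $(24)$ by $(01)(23)$ puts $(03)$ and $(34)$ in $K$. These transpositions connect all eight indices, so $\fS_8\subset K$. By \eqref{eq:gen}, $K=W(E_7)$.

Thus $(\II_1)_n$ holds, and Proposition \ref{prop:Toda} gives $(\II_0)_n$, $(\II_2)_n$ and $(\I)_{n+1/2}$. If $\tau^{(n)}=0$, then $\tau^{(n+1)}=0$ and $(\II_0)_{n+1}$ is trivial. Otherwise take Matrix B with signs $(-,+,+,+,+)$ and pivot $M_{01}$. The three Pfaffians through the pivot belong to $(\I)_{n+1/2}$. Hence $\pf_{1234}=0$ for all $w$, which is $(\II_0)_{n+1}$.
\end{proof}

The general existence theorem \cite[Theorem 4.2]{Noumi} follows. Suppose that $[\kappa+n\delta]\ne0$ for $n\ge1$. Put $\tau^{(n)}=0$ for $n<0$, and let $\tau^{(0)},\tau^{(1)}\ne0$ satisfy $(\II_1)_0$ and $(\I)_{1/2}$. Proposition \ref{prop:Toda} supplies $(\II_0)_0$ and $(\II_2)_0$. Theorem \ref{thm:rec} then applies for $n=1,2,\ldots$, since \eqref{eq:nonzero} shows that no new component vanishes. The initial data therefore extend to a unique ORG $\tau$-function on $D_\kappa$.

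\end{document}
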